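\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\addchild}{\textsc{add\_child}}
\newcommand{\deactivate}{\textsc{deactivate}}
\newcommand{\history}{\textsc{history}}
\newcommand{\initialize}{\textsc{initialize}}
\newcommand{\trim}{\textsc{trim}}
\newcommand{\depth}{\mathit{depth}}
\newcommand{\level}{\mathit{level}}
\newcommand{\low}{\mathit{low}}
\newcommand{\ties}{\mathit{ties}}
\newcommand{\cnt}{\mathit{cnt}}
\newcommand{\eps}{\varepsilon}

\title{Tree Buffers with Almost No Waste}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A runtime monitor that reports error traces must remember the recent history
of every run it follows. \emph{Tree buffers}, introduced by Grigore and
Kiefer, do this in constant worst-case time per operation. They maintain the
last $h$ ancestors of each active node of a growing tree, and store at most
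twice the peak number of nodes needed. We reduce the factor $2$ to $1+1/h$,
and prove that the exponent of $h$ is optimal: in the cell-probe model with
$w$-bit words, a factor $1+h^{-1-\delta}$ requires $\Omega(\log h/\log w)$
time, for every fixed $\delta>0$. In particular, one cannot store exactly the
needed nodes in constant worst-case time. We show that one can do so in
constant amortized time, and in constant worst-case time if the sequence of
operations is \emph{extensive}. The earlier bound on current, as opposed to
peak, memory was known only for extensive sequences. We show that this
hypothesis cannot be dropped if nodes are freed one by one, and that it can be
dropped, even with a factor $1+\eps$, if a linked list may be returned to the
free list in one step.
\end{abstract}

\section{Introduction}

A runtime monitor watches the events emitted by a program and raises an alarm
when they violate a specification. The alarm alone is of little help to a
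developer. If a closed file is read, say, then one wants to see the last few
events that involved this file. When the specification is a nondeterministic
automaton, the monitor follows many runs at once, and their histories form a
tree. New events extend the tree, runs die or merge, and only the last $h$
events of a surviving run will ever be reported.

Grigore and Kiefer~\cite{GK} isolated this bookkeeping in a data structure,
the \emph{tree buffer}. Let $n_k$ be the number of nodes that must be stored
after $k$ operations, and let $m_k$ be the number of nodes that are stored.
Their main theorem gives an algorithm with constant worst-case time per
operation and $m_k\in O(\max_{j\le k}n_j)$. If the sequence of operations is
\emph{extensive}, which roughly means that no run ever dies, then
$m_k\in O(n_k)$. Their proof gives the constant $2$ in both bounds, and their
algorithm attains it already on a path.

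The best one could hope for is constant worst-case time with $m_k=n_k$, on all
sequences. This paper shows that the hope is unfounded, and determines how
close one can get.
\begin{enumerate}
\item
In constant worst-case time, the factor $2$ can be replaced by $1+1/h$, and
the peak can be replaced by a bound that forgets old peaks
(Theorem~\ref{thm:sweep}). This is our main algorithmic result.
\item
The overhead $1/h$ is optimal up to a factor polynomial in the word size
(Theorem~\ref{thm:lower}).
\item
The ideal $m_k=n_k$ is attainable if time is amortized
(Theorem~\ref{thm:exact}), and also if the sequence is extensive
(Theorem~\ref{thm:pin}).
\item
Whether $m_k\in O(n_k)$ is attainable in real time on all sequences depends on
how memory is freed (Theorem~\ref{thm:splice} and
Proposition~\ref{prop:rate}).
\end{enumerate}
Table~\ref{tab} lists the algorithms. The main observation behind the first
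result is that the nodes whose fate is in doubt form a skeleton that is
$\Omega(h)$ times smaller than the buffer. A collector that visits only the
skeleton finishes before much garbage can build up.

\begin{table}[t]
\centering
\caption{Algorithms for tree buffers. Times are worst-case unless stated
otherwise.}\label{tab}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
algorithm & sequences & time & bound on $m_k$\\
\hline
{\sf real-time} \cite{GK} & all & $O(1)$ & $2\max_{j\le k}n_j$\\
{\sf real-time} \cite{GK} & extensive & $O(1)$ & $2n_k$\\
\hline
{\sf exact} & all & $O(1)$ amortized & $n_k$\\
{\sf sweeping} & all & $O(1)$ & $(1+\frac1h)\max_{j\le k}(n_j-(k-j))$\\
{\sf splicing} (free list) & all & $O(1/\eps)$ & $(1+\eps)n_k$\\
{\sf pinning} & extensive & $O(1)$ & $n_k$\\
\hline
\end{tabular}
\end{table}

\section{Tree Buffers}

A tree buffer with parameter $h$ represents a rooted tree in which some nodes
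are \emph{active}. We count a node among its own ancestors and descendants.
The operations are as follows.
\begin{itemize}
\item $\initialize(x)$ creates an active root $x$.
\item $\addchild(x,y)$ gives the active node $x$ a new active child $y$.
\item $\deactivate(x)$ turns the active node $x$ inactive.
\item $\history(x)$ returns the $h$ nearest ancestors of the active node $x$,
or all its ancestors if there are fewer.
\end{itemize}
We number $\initialize$ as operation $0$, and the subsequent \emph{modifying}
operations $\addchild$ and $\deactivate$ as $1,2,\ldots$\,. A sequence is
\emph{extensive} if the operation just before each $\deactivate(x)$ has the
form $\addchild(x,y)$.

By \emph{the tree} we mean all nodes added so far, deleted or not. Let
$\low(x)$ be the least depth of an active descendant of $x$, or $\infty$ if
there is none. The \emph{height} of $x$ is $\low(x)-\depth(x)$, and $H_{<i}$
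is the set of nodes of height less than $i$. The nodes of $H_{<h}$ are
\emph{needed}. An implementation may delete only unneeded nodes. After
operation $k$, there are $n_k$ needed nodes and $m_k$ nodes in memory. Thus
$m_k\ge n_k$, and $n_k$ is the space used by the {\sf gc} algorithm, the
benchmark in~\cite{GK}. For an integer $c\ge1$, the \emph{envelope}
\[
  E_c(k)=\max_{0\le j\le k}\bigl(n_j-c(k-j)\bigr)
\]
follows the peaks of $n$ and then decays at rate $c$. We have
$n_k\le E_c(k)\le\max_{j\le k}n_j$. For extensive sequences, $E_c(k)=n_k$
(Lemma~\ref{lem:basic}).

Our algorithms run on a word RAM in which a depth or a pointer fits in a word,
and a record of constant size is allocated or deleted in constant time. Each
of them uses $O(1+m_k)$ words in total. Every node retains the parent pointer
it received on creation, and $\history$ follows these pointers, in $O(h)$
time. It meets only needed nodes, so we do not discuss it further.

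If $h$ is bounded, the problem is easy. Each node counts its active
descendants at distance less than $h$, and is deleted when the count drops to
zero. This gives $m_k=n_k$ in $O(h)$ time. From now on we assume $h\ge4$.

\section{Space Efficient Algorithms}

We first set up two tools and then present four algorithms. The proofs are in
Appendix~\ref{app}.

\subsection{Chains and Depth Lists}\label{sub:tools}

As in~\cite{GK}, we cut the tree into levels, although their thickness $g$
will vary. Let $\level(x)=\lfloor\depth(x)/g\rfloor$. A \emph{representative}
is a node whose depth is a multiple of $g$. The \emph{block} of a
representative consists of its descendants in its own level. Every node points
to the representative of its block. We allow $g=\infty$, which makes the root
the only representative.

The first three algorithms maintain a subforest $F$ of the tree, with its own
parent pointers, doubly linked child lists, and child counts. An edge of $F$
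from $p$ to a child $y$ is \emph{solid} if $p$ is inactive, $y$ is the only
child of $p$ in $F$, and $y$ is not a representative. The solid edges
partition $F$ into paths, called \emph{chains}. The two ends of a chain, its
\emph{top} and its \emph{bottom}, point to each other. The children of a
bottom are tops, and the parent of a top is a bottom. All nodes of a chain
have the same level and the same active descendants in $F$. We also keep a
list of the \emph{dead leaves}, which are the inactive nodes without children
in $F$. Chains are cheap to maintain because they only ever change at their
ends (Lemma~\ref{lem:chains}).

A \emph{segment} is a triple $(y,v,\lambda)$, where $y$ and $v$ are the upper
and lower ends of a possibly trivial path of solid edges, and $\lambda$ is the
value of $\low$ on this path, computed in $F$. The procedure $\trim$ goes
backwards through a list of segments. In each segment it walks down from $y$,
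at most to $v$, and deletes the current node $z$ as long as
$\depth(z)+h\le\lambda$.

A \emph{depth list} represents a set of active nodes. It is a sorted, doubly
linked list with one bucket for each depth that occurs in the set. A bucket
stores its depth, its number of members, and the owner of the list. Members
point to their buckets. Reading the least depth and removing a member take
$O(1)$ time. So does inserting a child of a member, or a node of the least
possible depth, because then its place in the list is known.

\subsection{The Exact Algorithm}

The {\sf exact} algorithm uses $g=\infty$, and $F$ is the forest induced by
the needed nodes. Every bottom $v$ stores $\low(v)$. An inactive bottom also
stores $\ties(v)$, the number of its children $y$ with $\low(y)=\low(v)$. An
$\addchild$ just creates a chain of one node. A $\deactivate(x)$ proceeds as
follows.
\begin{enumerate}
\item Mark $x$ inactive, without yet updating the chains. Set $v:=x$.
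\item Recompute $\low(v)$ and $\ties(v)$ by scanning the children of $v$. Let
$y$ be the top of the chain of $v$, and append $(y,v,\low(v))$ to a list.
\item If $y$ has a parent $p$ in $F$ and $\low(p)=\depth(x)$, decrement
$\ties(p)$. If this makes it zero, set $v:=p$ and go to step~2.
\item Update the chains, and $\trim$ the list.
\end{enumerate}
The same node may be scanned many times. But each scan shows that several of
its children have deep subtrees, and these subtrees pay for the scan.

\begin{theorem}\label{thm:exact}
The {\sf exact} algorithm processes any $\ell$ modifying operations in
$O(\ell)$ time, and $m_k=n_k$ for all $k\le\ell$.
\end{theorem}

\subsection{The Sweeping Algorithm}\label{sub:sweep}

Fix an integer $c\ge1$, and let $g=\lfloor h/2\rfloor$. A node is \emph{old}
if it has no active descendant in its own level or the next. Unneeded nodes
are old. A representative is an \emph{anchor} if it has no active descendant
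in its own level, but has one in the next. For each needed representative we
keep the number of active nodes in its block, and a depth list of its active
descendants in the next level. From these we maintain a list of all anchors,
and we know $\low$ exactly at each anchor. The point is that there are few
anchors, because each has at least $g$ nodes in its block, and that the
anchors determine the heights of all old nodes.

A modifying operation only creates the new node, if there is one, and appends
itself to a log. Everything else belongs to a \emph{collector}, a sequential
program that is given $O(c^2)$ steps at the end of each operation. The
collector works in rounds. During a round it sees the tree as it was when the
round began. A round has a budget $b$, and stops early once it has deleted $b$
nodes. It has four phases.
\begin{enumerate}
\item \emph{Replay.} Apply the operations logged before the round began to
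$F$, the chains, the counts, the depth lists, and the list of anchors.
\item \emph{Prune.} While there is a dead leaf, delete one.
\item \emph{Sweep.} Put all anchors on a work list. Each node on the work list
reports its value of $\low$ to its parent in $F$, if any. When an inactive
node $v$ has received reports from all its children, let $\lambda$ be the
least of them, and let $y$ be the top of the chain of $v$. Append
$(y,v,\lambda)$ to a list of segments, and put $y$ on the work list with value
$\lambda$. At the end, erase the reports.
\item \emph{Trim} the list of segments.
\end{enumerate}
Round $i$ begins in operation $k_i$, where $k_0=0$. If there are $\mu_i$ nodes
in memory at that moment, we set
\[
  L_i=\left\lceil\frac{\mu_i}{24c^2h}\right\rceil,\qquad
  k_{i+1}=k_i+L_i .
\]
The round has budget $4cL_i$, and its work is spread over the operations
$k_i,\ldots,k_{i+1}-1$.

\begin{theorem}\label{thm:sweep}
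The {\sf sweeping} algorithm takes $O(c^2)$ worst-case time per modifying
operation. On every sequence and for every $k$,
\[
  m_k\le\Bigl(1+\frac1{ch}\Bigr)E_c(k)
     \le\Bigl(1+\frac1{ch}\Bigr)\max_{j\le k}n_j .
\]
If the sequence is extensive, then $m_k\le(1+\frac1{ch})\,n_k$.
\end{theorem}

\subsection{The Splicing Algorithm}

So far, each deleted node has cost one step. A common alternative is to keep
the unused records in a linked \emph{free list}, from which new records are
taken. A linked list whose two ends are known can then be freed in $O(1)$
time. In this subsection only, we use this model, and count a node as deleted
once its record is on the free list. A chain is such a linked list, by its
parent pointers in $F$.

Let $0<\eps\le1$, $g=\max\{1,\lfloor\eps h/2\rfloor\}$, and
$K=\lceil(h-1)/g\rceil$. A representative $r$ stores the number $\cnt(r)$ of
its active descendants in the $K$ levels $\level(r),\ldots,\level(r)+K-1$. A
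modifying operation updates the chains, and then updates at most $K$ counters
by hopping from block to block towards the root. Whenever $\cnt(r)$ becomes
zero, the edge above $r$ is cut from $F$. After that, while there is a dead
leaf, its whole chain is detached from $F$ and spliced onto the free list.

\begin{theorem}\label{thm:splice}
With a free list, the {\sf splicing} algorithm takes $O(1/\eps)$ worst-case
time per modifying operation, and $m_k\le(1+\eps)\,n_k$ on every sequence and
for every $k$.
\end{theorem}

\subsection{The Pinning Algorithm}

In an extensive sequence, heights grow in steps of one. The height of a
representative can therefore serve as a clock, with constant work done at each
tick.

Let $g=\lfloor(h-1)/3\rfloor$. Each needed representative keeps a depth list
of its active descendants at distance less than $h$, and so notices each
increase of its height. Nodes can be \emph{pinned}, and edges can be
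\emph{released}. A node is \emph{closed} if it is inactive and all edges to
its children are released. Each node counts its pins and its unreleased child
edges.

Let $r$ be a representative other than the root, and let $z_i$ be its ancestor
at distance $i$. A $\deactivate$ first updates the depth lists. Then, if the
height of $r$ has grown to $\eta$, the node $r$ takes the applicable step
below, if any. In all three cases $1\le i\le g$.
\begin{itemize}
\item If $\eta=i$, then $r$ pins $z_i$ and appends it to a doubly linked list
of its pins.
\item If $\eta=g+i$, then $r$ \emph{visits} $z_i$. If $i=1$ or $z_{i-1}$ is
closed, it releases the edge between $z_i$ and $z_{i-1}$, unless this has been
done already.
\item If $\eta=h-i$, then $r$ removes its pin from $z_i$, and $z_i$ from its
list.
\end{itemize}
The three ranges of $\eta$ are disjoint. A node is deleted when one of these
steps leaves it closed and without pins.

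\begin{theorem}\label{thm:pin}
On extensive sequences, the {\sf pinning} algorithm takes $O(1)$ worst-case
time per modifying operation, and $m_k=n_k$ for every $k$.
\end{theorem}

\section{Lower Bounds}

There are two obstacles to $m_k=n_k$. The first is that deleting takes time.
It explains the envelope in Theorem~\ref{thm:sweep} and the free list in
Theorem~\ref{thm:splice}.

\begin{proposition}\label{prop:rate}
An implementation that deletes at most $c$ nodes per operation has
$m_k\ge E_c(k)$ on every sequence and for every $k$. If $h>c$, then $m_k/n_k$
is unbounded.
\end{proposition}
\begin{proof}
For $j\le k$ we have $m_k\ge m_j-c(k-j)\ge n_j-c(k-j)$. Now hang $q$ paths of
$h$ nodes below the root, leave only their ends active, and deactivate $q-1$
of the ends. Then $n_k=h$, whereas $m_k\ge qh-c(q-1)\ge q$.
\qed
\end{proof}

The second obstacle is that unneeded nodes are hard to find. It affects even
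the peak memory. We use the cell-probe model, whose lower bounds apply to the
word RAM. The memory has $2^w$ cells of $w$ bits, and it is all that survives
from one operation to the next. Only reads and writes of cells are charged. An
operation deletes nodes by naming them, and may name as many as it likes. We
do not count auxiliary memory.

\begin{theorem}\label{thm:lower}
Let $w\ge\log_2h$ and $\eps,s\ge0$. Suppose a deterministic tree buffer makes
at most $t\ge1$ probes per modifying operation, and guarantees
$m_k\le(1+\eps)\max_{j\le k}n_j+s$. Then
\[
  t\ge\frac1{32}\left\lfloor\frac{\log\Lambda}{\log(2^{40}w^2)}\right\rfloor,
  \qquad\text{where }\Lambda=\min\Bigl\{h,\frac1{20\eps h}\Bigr\}
\]
and $1/0=\infty$. The hard sequences have length $O((s+1)h^2)$.
\end{theorem}

With $w=O(\log h)$, an overhead $\eps=h^{-1-\delta}$ for fixed $\delta>0$
therefore requires $\Omega(\log h/\log\log h)$ time. Constant time requires
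$\eps\ge1/(h\log^{O(1)}h)$, which matches Theorem~\ref{thm:sweep} up to the
polylogarithmic factor. The bound also covers free lists: regard a node as
deleted when its record is handed out again, and increase $s$ by one.

For the proof, we build a gadget that keeps a chosen interval of a path alive
until one node is deactivated. To delete a node of the path, the buffer must
then certify that no remaining interval contains it. This is a form of the
marked ancestor problem. Because of the slack, the buffer may ignore any
single such question, so we ask many at once.

\section{Monitoring}

The monitor of~\cite{GK} uses a tree buffer only through its operations, so
our algorithms can be substituted for the original one. Its sequences are
generally not extensive, because runs die and merge. The {\sf exact},
{\sf sweeping} and {\sf splicing} algorithms all handle such sequences.

Suppose that at most $a$ nodes are active at any time. For an automaton with
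state set $S$, the monitor has $a\le2|S|$. Then $n_j\le ah$, and
Theorem~\ref{thm:sweep} gives
\[
  m_k\le\max_{j\le k}n_j+a/c .
\]
So the excess over the optimal peak is a fraction of a node per active node,
however long the error traces are. With the original algorithm, it is about
$h$ nodes even when the monitor follows a single run.

\section{Conclusions, Related Work, and Future Work}

A tree buffer can store exactly the needed nodes in constant amortized time,
and in constant worst-case time on extensive sequences. On general sequences,
constant worst-case time forces some waste. With logarithmic word size, the
least possible relative waste at the peak is $h^{-1+o(1)}$ or less, and no less
than $h^{-1-o(1)}$.

The closest work is that of Grigore and Kiefer~\cite{GK}, and we know of no
later improvement of their bounds. The problem, the notion of an extensive
sequence, and the use of levels with counters at representatives are theirs.
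The {\sf splicing} algorithm combines their counters with chains.

Several other ingredients are classical. Lazy reference counting goes back to
Weizenbaum~\cite{Wei}, and Boehm~\cite{Boe} studied its space cost.
Interleaving collection with a program's operations is due to Baker~\cite{Bak},
logging updates to Deutsch and Bobrow~\cite{DB}, and collecting a snapshot to
Yuasa~\cite{Yua}. Those collectors reclaim unreachable objects, whereas here
it is the distance from an active node that matters. Freeing a whole list in
one step is described by Knuth~\cite[Section~2.2.4]{Knu}. The proof of
Theorem~\ref{thm:exact} uses the long-path decomposition, known from the level
ancestor problem~\cite{BF}.

The lower bound for marked ancestors is due to Alstrup, Husfeldt and
Rauhe~\cite{AHR}. Our proof follows a later route to it.
P\v{a}tra\c{s}cu~\cite{Pat} introduced the butterfly-shaped family of versions
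and the disjoint routings that we use. Wang and Yin~\cite{WY} extended the
richness argument of Miltersen et al.~\cite{MNSW} to certificates. Larsen,
Starup and Steensgaard~\cite{LSS} observed that the contents of a cell in a
given version have a constant-size certificate. What we add is the reduction
to tree buffers, and an adaptation to batches in which the data structure
chooses which half of the questions to answer.

We have not closed the factor $w^{O(1)}$ between Theorems~\ref{thm:sweep}
and~\ref{thm:lower}, nor determined the worst-case time needed for an exactly
optimal peak. Also, like the experiments in~\cite{GK}, our sharp bounds count
nodes. Our records have more fields than theirs, so the gain in bytes depends
on the data that a node carries. We have not measured it.

\appendix
\section{Proofs}\label{app}

We begin with three lemmas that are shared by several proofs. Parts (c)
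and~(d) of the first are essentially from~\cite{GK}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] An $\addchild$ changes the height of no existing node. Heights
never decrease.
\item[(b)] Let $F$ be induced by a set that contains all needed nodes.
Computing $\low$ in $F$ gives the true value at needed nodes, and at least the
true value elsewhere.
\item[(c)] If $h'\ge h$, then $|H_{<h'}|\le(h'/h)\,|H_{<h}|$.
\item[(d)] In an extensive sequence, heights are finite and grow by at most
one per operation, and $E_c(k)=n_k$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A new node is deeper than its parent, which is active.

(b) The path from a needed node to a shallowest active descendant consists of
needed nodes.

(c) Each node of height $i+1$ is the parent of a node of height $i$. So the
number of nodes of height $i$ does not increase with $i$.

(d) When $x$ is deactivated, it has an active child. Hence $\low$ can change
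only from $\depth(x)$ to $\depth(x)+1$, and only the ancestor of $x$ at
distance $h-1$ can become unneeded. So a $\deactivate$ lowers $n$ by at most
one, while an $\addchild$ raises it by one. No two deactivations are adjacent.
Thus $n_j\le n_k+1$ for $j<k$, and $E_c(k)=n_k$.
\qed
\end{proof}

\begin{lemma}\label{lem:chains}
The chains and the list of dead leaves can be updated in $O(1)$ time after an
$\addchild$, a $\deactivate$, or the cutting of an edge that is not solid. An
end of a chain that has $d$ children can be removed from $F$ in $O(1+d)$ time.
\end{lemma}
\begin{proof}
No solid edge leads down from an active node, so $\addchild$ only creates a
new chain. Deactivating a node, or cutting a non-solid edge below it, makes at
most one edge solid. This edge joins a bottom to a top, and the two far ends
are found through their pointers. When an end is removed, its neighbour in the
chain, if any, becomes the new end. The other incident edges are not solid,
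and their removal can make at most one edge solid, below the parent. In each
case only $O(1)$ nodes can become or cease to be dead leaves.
\qed
\end{proof}

\begin{lemma}\label{lem:trim}
Let $F$ be as in Lemma~\ref{lem:basic}(b). Consider a list of disjoint
segments that contain all unneeded nodes of $F$. Assume that if the parent of
the upper end of a segment lies in a listed segment, then the latter comes
later in the list. Then $\trim$ deletes exactly the unneeded nodes. Its time is
linear in the number of segments, deleted nodes, and removed edges, also when
it is stopped early.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(b), the test in $\trim$ succeeds exactly at the
unneeded nodes, and they form an upper part of each segment. By the order of
the list, an unneeded parent is deleted before its children. So if a node $z$
still has a parent $p$ when it is deleted, then $p$ is needed. Then $p$ is
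active or has a needed child, and the edge above $z$ is not solid. Hence $z$
is a top, and Lemma~\ref{lem:chains} applies.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

We show by induction that $F$ consists of the needed nodes and that the stored
values are correct. For $\addchild$ this follows from
Lemma~\ref{lem:basic}(a).

Consider $\deactivate(x)$. The value of $\low$ in $F$ changes exactly at those
nodes for which $x$ was the only shallowest active descendant. They form a
path going up from $x$, which is a union of chains. If the top of a chain is
affected, then its parent $p$ is affected if and only if $\low(p)$ was
$\depth(x)$ and $\ties(p)$ was $1$. So steps 2 and~3 list exactly the affected
chains, from the bottom up, and leave all stored values correct for $F$. By
Lemma~\ref{lem:trim}, step~4 deletes exactly the unneeded nodes. These
deletions create no new bottom. They do not change $\low(p)$ or $\ties(p)$ for
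a needed node $p$, because the children counted in $\ties(p)$ are needed.

Each node and each edge is removed at most once. Each node is scanned at most
once in the role of $x$. It remains to bound the other scans, which also pay
for the remaining iterations of steps 2 and~3.

In the final tree, let every inner node \emph{prefer} one child whose subtree
reaches deepest. The edges to preferred children partition the nodes into
paths. A child that is not preferred starts a path, and this path reaches as
deep as its subtree does.

Suppose that $\deactivate(x)$ scans $p\ne x$, and that $p$ has $d$ children in
$F$. As $p$ is an inactive bottom with a child and $g=\infty$, we have
$d\ge2$. Before the operation, every child $y$ satisfied
$\depth(x)\le\low(y)<\infty$, so it has a descendant at depth $\depth(x)$. At
least $d-1$ of the children are not preferred. For each of them, charge the
node at depth $\depth(x)$ on the path that it starts.

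A charged node determines its path, hence $p$. It also determines $\depth(x)$,
the value of $\low(p)$ before the scan. Since $\low(p)$ increases at every
scan, no node is charged twice. As $d\le2(d-1)$, these scans inspect at most
$2(\ell+1)$ children in total.
\qed

\subsection{Proof of Theorem~\ref{thm:sweep}}

We first analyse one round. Within a round, `active', `needed', `old' and
`anchor' refer to the time at which it began. A node that is unneeded then
stays unneeded, so deleting it is safe.

\begin{lemma}\label{lem:old}
After the replay, a node of $F$ is old if and only if it is inactive and each
of its children in $F$ is old or an anchor.
\end{lemma}
\begin{proof}
Let $p$ be old. Its children in the same level are old. A child in the next
level is a representative with no active descendant in its own level, so it is
old or an anchor.

Conversely, let $p$ be inactive and not old. It has an active descendant $x$
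in its level or the next, at distance at most $2g-1<h$. The child $y$ of $p$
above $x$ is needed, and hence in $F$. It is not old, because of $x$. It is
not an anchor either, because if $y$ is a representative, then $x$ lies in its
block.
\qed
\end{proof}

\begin{lemma}\label{lem:round}
Suppose a round with budget $b$ begins in operation $k$, with $\mu$ nodes in
memory and $L$ operations in the log. Then it deletes exactly
$\min\{b,\mu-n_k\}$ nodes, all of them unneeded, in $O(1+L+\mu/h+b)$ time.
\end{lemma}
\begin{proof}
\emph{Replay.} An active node is counted at its own representative and, unless
it is in level $0$, belongs to the depth list of the representative one level
up. Both representatives are needed while the node is active, so no earlier
round has deleted them. Consider $\addchild(x,y)$ with $\level(y)>0$. If $y$
is not a representative, it joins the depth list of its parent $x$. Otherwise
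it has the least possible depth in the list that it joins. Each operation
changes the anchor status of at most two representatives. With
Lemma~\ref{lem:chains}, the replay takes $O(1+L)$ time.

\emph{Prune.} Dead leaves are unneeded by Lemma~\ref{lem:basic}(b), and each
is removed in $O(1)$ time. If the budget runs out, we are done. Otherwise all
leaves of $F$ are now active.

\emph{Sweep.} At an anchor, $\low$ is the first entry of its depth list. A
chain is either entirely old or has no old node, and the bottom of an old
chain has a child. By Lemma~\ref{lem:old} and induction from the leaves, the
sweep lists exactly the old chains, each with the right value $\lambda$ and
after the old chains directly below it. Its time is linear in the number of
anchors and old chains.

To count these, note that an anchor has a descendant in $F$ in the next level.
So does an old representative in $F$, because all leaves are active. The block
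of each such node therefore contains at least $g$ nodes of $F$. Blocks are
disjoint, so there are at most $\mu/g$ such nodes. Now form a forest whose
vertices are the old chains and the anchors, where the children of an old
chain are those of its bottom, and anchors have no children. Its leaves are
the anchors. So at most $\mu/g$ vertices have two or more children. If an old
chain has one child, then this child begins with a representative, or else the
edge would be solid. This happens at most $\mu/g$ times. Hence there are at
most $2\mu/g=O(\mu/h)$ old chains.

\emph{Trim.} Unneeded nodes are old, so Lemma~\ref{lem:trim} applies. Apart
from $O(b)$ solid edges within segments, each removed edge lies directly above
an anchor or an old chain. The time is $O(1+\mu/h+b)$.
\qed
\end{proof}

We now turn to the schedule. Write $\gamma=1/(24c^2h)$ and $E=E_c$. The node
named by operation $k_i$ is in memory when round $i$ begins, so $L_i\ge1$. By
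Lemma~\ref{lem:round}, the number of those $\mu_i$ nodes that survive round
$i$ is
\[
  \nu_i=\max\{n_{k_i},\ \mu_i-4cL_i\},
  \qquad\text{and}\qquad \nu_i\le\mu_{i+1}\le\nu_i+L_i .
\]

\begin{lemma}\label{lem:schedule}
For all $i$ we have $L_i\le2L_{i+1}$ and $\nu_i\le E(k_i)$.
\end{lemma}
\begin{proof}
The first claim is clear if $L_i\le2$. Otherwise,
\[
  L_{i+1}\ge\gamma\mu_{i+1}\ge\gamma\mu_i-4c\gamma L_i
  \ge L_i-1-L_i/6\ge L_i/2 .
\]
We prove the second by induction, starting from $\nu_0=1=E(0)$. By the
definition of the envelope, $E(k_i)\le E(k_{i+1})+cL_i$. Hence
\[
  \mu_{i+1}\le E(k_i)+L_i\le E(k_{i+1})+(c+1)L_i\le E(k_{i+1})+4cL_{i+1}.
\]
As also $n_{k_{i+1}}\le E(k_{i+1})$, we get $\nu_{i+1}\le E(k_{i+1})$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sweep}]
By Lemmas \ref{lem:round} and~\ref{lem:schedule}, round $i\ge1$ takes time
$O(L_{i-1}+\mu_i/h+cL_i)=O(c^2L_i)$. So $O(c^2)$ steps per operation suffice
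to finish it on schedule.

Let $k_i\le k<k_{i+1}$. If $L_i=1$, then the round is completed within
operation $k=k_i$, and $m_k=\nu_i\le E(k)$. Otherwise $\gamma\mu_i>1$, and so
$L_i\le2\gamma\mu_i$. Moreover,
\[
  \mu_i\le\nu_i+4cL_i\le E(k_i)+4cL_i\le E(k)+5cL_i .
\]
Since $10c\gamma\le\frac12$, it follows that $L_i\le2\gamma E(k)+L_i/2$, that
is, $L_i\le4\gamma E(k)$. Therefore
\[
  m_k\le\mu_i+L_i\le E(k)+6cL_i\le(1+24c\gamma)E(k)
     =\Bigl(1+\frac1{ch}\Bigr)E(k).
\]
The claim on extensive sequences follows from Lemma~\ref{lem:basic}(d).

Finally, the log has at most two entries per node in memory, and there are at
most as many buckets as nodes in $F$. The lists used by round $i$ have size
$O(\mu_i)$, and a round that spans several operations deletes at most
$4cL_i\le\mu_i/3$ nodes. So $O(1+m_k)$ words are in use.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:splice}}

Call a node $z$ \emph{kept} if it has an active descendant in a level at most
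$\level(z)+K$. Nodes of height at most $Kg$ are kept, and $Kg\ge h-1$, so
needed nodes are kept. Kept nodes have height less than
$(K+1)g\le h-2+2g\le(1+\eps)h$. By Lemma~\ref{lem:basic}(c), at most
$(1+\eps)n_k$ nodes are kept. Note also that $K=O(1/\eps)$.

We show that, after each operation, the nodes of $F$ are the kept nodes, and
that the edge above a kept non-root node is in $F$ unless this node is a
representative with counter zero. The representatives whose counters change
are reached through kept nodes, so they are accessible. An $\addchild$
preserves the invariant: an existing representative that counts the new node
already counted its parent, and similarly no existing node becomes kept.

Consider a $\deactivate$, just after the cuts. A node $z$ is now joined in $F$
to an active descendant if and only if it is kept. Indeed, if $z$ is kept
because of $x$, then every representative below $z$ on the path to $x$ counts
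$x$, and the path is intact. Conversely, an intact path to an active node
either stays in the level of $z$, or enters the next level at a representative
with positive counter. In both cases $z$ is kept. The chain of a dead leaf
contains no kept node, and the algorithm continues until all leaves are
active. So it deletes exactly the nodes that are not kept.

There are at most $K+1$ dead leaves after the cuts, namely the deactivated
node and the upper ends of the cut edges. We claim that freeing a chain
creates no new one. Suppose that the parent of its top $y$ became a dead leaf.
This parent was inactive and had $y$ as its only child. The edge between them
was not solid, so $y$ is a representative. The edge had not been cut, so
$\cnt(y)>0$, and $y$ is joined in $F$ to an active descendant. But the
descendants of $y$ in $F$ are the nodes of the chain, which are all inactive.

Thus at most $K+1$ chains are freed. Each takes $O(1)$ time by
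Lemma~\ref{lem:chains}.
\qed

\subsection{Proof of Theorem~\ref{thm:pin}}

By Lemma~\ref{lem:basic}(d), the height of a representative runs through
$0,1,2,\ldots$ without skipping a value. For a node $z$, let $R(z)$ be the set
of representatives below $z$ in the next level. These are the only nodes that
pin or visit $z$.

\begin{lemma}\label{lem:pin}
A node is deleted in the operation that makes it unneeded, and not before.
\end{lemma}
\begin{proof}
Suppose that $z$ is closed and has no pins. The edge above a
non-representative is released only if that node is closed. So all descendants
of $z$ in its level are closed, hence inactive, and the edge above each
$r\in R(z)$ is released. Only $r$ can release this edge, and it has pinned $z$
before doing so. It must since have removed the pin, which means that
$\low(r)\ge\depth(z)+h$. So $z$ is unneeded.

Conversely, suppose that $z$ is unneeded after some operation. Then each
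$r\in R(z)$ has $\low(r)\ge\depth(z)+h$. It has therefore completed all its
visits, and has pinned and unpinned $z$. Let $u$ be a descendant of $z$ in the
same level. It is inactive and has finite height, so $R(u)\ne\emptyset$. We
show, by induction from the bottom of the level, that $u$ is closed by a
release no later than the last visit to $u$.

Let $y$ be a child of $u$. If $y$ is a representative, then its own visit to
$u$ releases the edge. Otherwise, $y$ is closed after the last visit to $y$.
The next step of that visitor is a visit to $u$, after which the edge is
released. So all child edges of $u$ are released by the last visit to $u$.
Moreover, the last child of $u$ was added just before $\deactivate(u)$, and
releases happen only during deactivations. So $u$ is already inactive when the
last of its child edges is released. This completes the induction.

Hence $z$ is closed and has no pins. The last release or unpinning at $z$ has
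deleted it.
\qed
\end{proof}

Pinning and visiting touch only nodes of height at most $3g<h$, and unpinning
touches a pinned node. So no step touches a deleted node. As $h\le6g$, an
active node belongs to at most six depth lists. A new node is inserted only
into lists that contain its parent, and into its own list if it is a
representative. An operation thus causes $O(1)$ list updates and at most six
steps. Each step takes $O(1)$ time, using a cursor into the list of pins.

A representative of height $\eta<h$ holds at most $\min\{\eta,g\}$ pins. The
path to its shallowest active descendant has at least this many nodes in its
block, and they are needed. Unneeded representatives hold no pins. Hence there
are at most $n_k$ pins in total.
\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $B=2^{40}w^2$ and $d=\lfloor\log\Lambda/\log B\rfloor$. Suppose, for a
contradiction, that $t<d/32$. Then $1\le d\le w$ and $B^d\le\Lambda\le h$.
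Write $[B]=\{1,\ldots,B\}$, and put
\[
  Q=4\lceil s\rceil+4,\qquad N=QdB^d,\qquad T=2tQB^d<N/16 .
\]

\paragraph{The tree.}
The root stays active throughout. Below it hang $Q$ paths, the \emph{spines},
each with $B^d$ inactive nodes. We name the spine nodes $(q,u)$, with
$q\in[Q]$ and $u\in[B]^d$, in lexicographic order of $u$ along each spine.

Let $I$ be an interval of at most $h-1$ consecutive nodes of a spine. A
\emph{guard} for $I$ is a path of $h$ new nodes hanging below the lowest node
of $I$. Two of its nodes are active: the last one, and the \emph{switch},
which is at distance $h-|I|$ from the spine. The last node makes the whole
guard needed, but no spine node. The switch is at distance $h-1$ from the
highest node of $I$, so the spine nodes that it makes needed are exactly those
of $I$.

Every spine node gets a \emph{private} guard, for the interval that consists
of this node alone. In addition, for $1\le i\le d$ and each
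$(q,u_1,\ldots,u_i)$, the interval of spine nodes with this prefix gets a
\emph{shared} guard. The tree has $N_0\le1+QB^d(1+3h)\le5QB^dh$ nodes, all of
them needed. By the choice of $d$ and $Q$,
\begin{equation}\label{eq:slack}
  \eps N_0+s\le Q/2 .
\end{equation}
We build this tree by a fixed sequence of operations.

\paragraph{The updates.}
Let $\mathcal U$ be the set of tuples
$(q,i;\,u_1,\ldots,u_i;\,v_i,\ldots,v_d)$, with $q\in[Q]$, $i\in[d]$, and the
other entries in $[B]$. Thus $|\mathcal U|=NB$. For $X\subseteq\mathcal U$ and
a \emph{version} $v\in[B]^d$, we perform the following updates. For
$i=d,d-1,\ldots,1$, and for all $(q,u_1,\ldots,u_i)$ in a fixed order, we
deactivate the switch of the corresponding shared guard unless
$(q,i;u_1,\ldots,u_i;v_i,\ldots,v_d)\in X$. Because of the private guards, all
nodes remain needed.

Let $P(q,u,v)$ be the set of the $d$ tuples
$(q,i;u_1,\ldots,u_i;v_i,\ldots,v_d)$, for $i\in[d]$. After the updates of
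version $v$, some shared switch keeps $(q,u)$ needed if and only if $P(q,u,v)$
meets $X$.

\paragraph{The queries.}
A \emph{batch} chooses one node on each spine, deactivates the $Q$ private
switches of these nodes, and then adds $Q$ children to the root. It makes at
most $2tQ$ probes. Suppose that $P(q,u,v)\cap X=\emptyset$ for all chosen
nodes $(q,u)$. Then exactly these $Q$ nodes become unneeded, and the peak of
$n$ remains $N_0$. Since $N_0+Q$ nodes have been created, \eqref{eq:slack}
forces the batch to delete at least $Q/2$ of the chosen nodes.

A \emph{routing} chooses a permutation $\pi$ of $[B]$ for each of the $N/B$
tuples $(q,i;u_1,\ldots,u_{i-1};v_{i+1},\ldots,v_d)$. We identify it with the
set $R\subseteq\mathcal U$ of the $N$ tuples that satisfy $u_i=\pi(v_i)$ for
the corresponding $\pi$. Given $q$ and $v$, there is a unique $u$ with
$P(q,u,v)\subseteq R$, found by determining $u_1,u_2,\ldots$ in turn. This
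defines a batch for each version. The $QB^d$ sets $P(q,u,v)$ obtained in this
way are disjoint, because from any one tuple we can recover
$v_{i-1},v_{i-2},\ldots,v_1$ by inverting permutations.

\paragraph{Certificates.}
Let $f_X(a,v)$ be the contents of cell $a$ after the updates of version $v$,
or $\bot$ if these updates have not written to it. In the latter case, the
contents are those after the fixed construction of the tree. Order the pairs
$(a,v)$ lexicographically by $(a,v_d,\ldots,v_1)$. A \emph{run} is a maximal
interval on which $f_X$ is constant, together with the value there. Let
$\tau(X)$ be the set of runs.

The updates up to and including stage $i$ depend only on $v_i,\ldots,v_d$. So
each tuple of $\mathcal U$ gives rise to at most one operation, which behaves
identically throughout an interval of versions. Each of its writes contributes
at most two boundaries between runs. Hence $|\tau(X)|\le2tNB+1\le3tNB$. As
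$B^d\le2^w$, a run can be described with $6w$ bits.

For a set $\sigma$ of runs, let $Z(\sigma)$ be the set of tuples that belong
to no $X'$ with $\sigma\subseteq\tau(X')$.

\begin{lemma}\label{lem:cert}
If a routing $R$ is disjoint from $X$, then there is $\sigma\subseteq\tau(X)$
with $|\sigma|\le T$ and $|R\cap Z(\sigma)|\ge N/2$.
\end{lemma}
\begin{proof}
For each version $v$, execute the batch given by $R$ after the updates of $v$.
For each probed cell $a$, put the run that contains $(a,v)$ into $\sigma$.
Then $|\sigma|\le2tQB^d=T$. If $\sigma\subseteq\tau(X')$, then these batches
behave under $X'$ as under $X$, and delete the same nodes. Deleted nodes are
unneeded. So for each node $(q,u)$ deleted in version $v$, the set $P(q,u,v)$
avoids $X'$. This set is therefore contained in $R\cap Z(\sigma)$. There are
at least $QB^d/2$ such sets, they are disjoint, and each has $d$ elements.
\qed
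\end{proof}

\begin{lemma}\label{lem:goodX}
There is a set $X$ such that (i) at least a fraction $2^{-N-1}$ of all
routings are disjoint from $X$, and (ii) $|Z(\sigma)|<N\sqrt B$ for all
$\sigma\subseteq\tau(X)$ with $|\sigma|\le T$.
\end{lemma}
\begin{proof}
Choose $X\subseteq\mathcal U$ uniformly at random. If
$\sigma\subseteq\tau(X)$, then $X$ avoids $Z(\sigma)$. For fixed $\sigma$,
this has probability $2^{-|Z(\sigma)|}$. There are at most
$(2^{6w}+1)^T\le2^{7wT}$ sets of at most $T$ runs. Since $\sqrt B=2^{20}w$,
condition (ii) fails with probability at most
$2^{7wT-N\sqrt B}\le2^{-N-1}$. The expected fraction of routings disjoint from
$X$ is $2^{-N}$, and the sets $X$ that violate (ii) contribute at most
$2^{-N-1}$ to this expectation. So some $X$ satisfies both conditions.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Fix $X$ as in Lemma~\ref{lem:goodX}. The number of subsets of $\tau(X)$ of
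size at most $T$ is at most
\[
  \Bigl(\frac{3etNB}{T}\Bigr)^{T}=\Bigl(\frac{3e\,dB}{2}\Bigr)^{T}
  \le B^{2T}\le B^{N/8}.
\]
By Lemma~\ref{lem:cert}, one such subset $\sigma$ satisfies
$|R\cap Z(\sigma)|\ge N/2$ for at least a fraction $2^{-N-1}B^{-N/8}$ of all
routings $R$.

We bound the same fraction from above. A routing consists of $N$ choices of a
value $u_i\in[B]$. Once $N/2$ of its tuples are given, at most $B^{N/2}$
possibilities remain. As $|Z(\sigma)|<N\sqrt B$, the number of routings with
at least $N/2$ tuples in $Z(\sigma)$ is at most
\[
  \binom{|Z(\sigma)|}{N/2}B^{N/2}\le\bigl(2e\sqrt B\bigr)^{N/2}B^{N/2}.
\]
There are $(B!)^{N/B}\ge(B/e)^N$ routings in all. So the fraction is at most
$(2e^3)^{N/2}B^{-N/4}\le7^NB^{-N/4}$.

Comparing the two bounds gives $B^{N/8}\le2^{N+1}7^N\le28^N$. This contradicts
$B^{1/8}\ge32$. Hence $t\ge d/32$. All sequences used have length
$O(N_0)=O((s+1)h^2)$.
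\qed
\end{proof}

\end{document}
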